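\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{Osc}}

\title{Weyl Law for Schr\"odinger Operators on Noncompact Manifolds:\\ A Necessary and Sufficient Condition}
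\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the potentials $V$ for which the Weyl law holds as $\la\to\infty$. The criterion is that H\"older's inequality be asymptotically sharp in the lower bound
\[
\int|\nabla u|^2+(V-\la)u^2\ \ge\ -\|(\la-V)_+\|_p\,\|u^2\|_{p'} .
\]
In dimension $n\ge3$, the criterion with $p=n/2$ holds if and only if $\hbar^2\Delta+V$ obeys the Weyl law for every fixed $\hbar>0$. No doubling or regularity condition is imposed on $V$. In every dimension, the criterion is equivalent to the Weyl law for the single operator $\Delta+V$ under a growth condition much weaker than doubling. An example shows that some such condition is needed.

The results are new on $\R^n$. They hold on complete manifolds under one geometric assumption, which follows from the hypotheses of Dai--Yan and from those of Braverman--Dai--Yan. One ingredient is a remainder term in the sharp Lieb--Thirring inequality for third moments.
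\end{abstract}

\section{Introduction}

Weyl's theorem of 1911 \cite{Weyl} says that the Dirichlet Laplacian of a bounded domain has asymptotically one eigenvalue for each volume $(2\pi)^n$ of available phase space. For a Schr\"odinger operator $\Delta+V$ with a growing potential on a complete $n$-manifold $M$, the same rule predicts
\begin{equation}\label{weyl}
\N(\la)\sim W(\la):=(2\pi)^{-n}\omega_n\int_M(\la-V)_+^{n/2},\qquad \la\to\infty .
\end{equation}
Here $\N(\la)$ counts the eigenvalues below $\la$, and $\omega_n$ is the volume of the Euclidean unit ball.

The semiclassical version of \eqref{weyl}, with $\la$ fixed and $\hbar\to0$, needs almost no hypotheses \cite{Frank,Braverman}. The law \eqref{weyl} itself can fail even on $\R^n$. Sufficient conditions on $\R^n$ go back to de Wet and Mandl \cite{dWM}. Rozenbljum \cite{Roz} proved \eqref{weyl} from three assumptions: the volume of $\{V<\la\}$ is doubling in $\la$, the values of $V$ at nearby points are comparable, and $V$ has a suitable integral modulus of continuity. See \cite{Tachizawa} for further results and references.

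Dai and Yan \cite{DY} extended the law to manifolds of bounded geometry, assuming doubling and an integral oscillation condition. Braverman, Dai and Yan \cite{BDY} then removed bounded geometry and doubling for continuous potentials. They assume instead uniform bounds on the oscillation of $V$, the injectivity radius, and the curvature with two of its derivatives. All these conditions are sufficient ones, and their sharpness is illustrated by examples. The question of characterizing when \eqref{weyl} holds is raised in \cite[\S1.1]{BDY}.

This paper gives such a characterization, in terms of a variational problem for a single function.

\subsection{Notations and Assumptions}

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\ge1$, and $\Delta\ge0$ is its Laplacian. We assume that $V\in L^1_{\rm loc}(M)$, that $V\ge1$, and that
\[
\sigma(\la):=|\Omega_\la|<\infty\quad\text{for all }\la,\qquad \Omega_\la:=\{V<\la\}.
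\]
Operators are defined by closing their quadratic forms on $\Lip_c$, the real Lipschitz functions with compact support. We write $\N_\hbar(\la)$ for the number of eigenvalues of $\hbar^2\Delta+V$ below $\la$, so that $\N=\N_1$. Put $x_\pm=\max\{\pm x,0\}$, $p'=p/(p-1)$, and
\[
I_p(\la)=\int_M(\la-V)_+^p,\qquad L_\gamma=(2\pi)^{-n}\int_{\R^n}(1-|\xi|^2)_+^\gamma\,d\xi .
\]
Thus $W=L_0I_{n/2}$.

\begin{defn}
Let $1<p<\infty$. For a potential $Q$ on an open set $D$, with $0<\|Q_-\|_p<\infty$, define
\[
\theta_p(Q)=\sup_{0\ne u\in\Lip_c(D)}\frac{\big(\int_D|\nabla u|^2+Qu^2\big)_-}{\|Q_-\|_p\,\|u^2\|_{p'}} .
\]
On $M$ we abbreviate $\theta_p(\la)=\theta_p(V-\la)$.
\end{defn}

H\"older's inequality gives $\theta_p\le1$, and our criterion is $\theta_p(\la)\to1$. By Lemma \ref{test} below, this means that $(\la-V)_+^{(p-1)/2}$ can be approximated by functions of negligible energy. For $p=n/2$ the quotient is the one familiar from the Yamabe problem.

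For $\ep\in(0,1]$, let $r_\ep(x)\in(0,\infty]$ be the supremum of the radii $r$ for which $B(x,r)$ has a diffeomorphism $\phi$ onto an open subset of $\R^n$ with
\begin{equation}\label{chart}
(1+\ep)^{-1}g\le\phi^*g_{\R^n}\le(1+\ep)g .
\end{equation}
The function $r_\ep$ is either $1$-Lipschitz or identically infinite.

\begin{defn}
Condition (G) holds if, for all $\ep\in(0,1]$ and $K>0$, the function $V-Kr_\ep^{-2}$ is bounded below and
\[
\int_M(\la+Kr_\ep^{-2}-V)_+^{n/2}\sim\int_M(\la-V)_+^{n/2},\qquad\la\to\infty .
\]
\end{defn}

On $\R^n$, condition (G) holds for every $V$. On a manifold of bounded geometry it holds whenever $W(\la+1)\sim W(\la)$, and in particular under doubling. It also follows from the hypothesis of \cite{BDY}. These facts are checked in Appendix \ref{appA}. Under (G) the spectrum is discrete, by \eqref{LTM} below.

The next condition is used only where it is explicitly mentioned.

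\begin{defn}
Condition (S), a \emph{single energy scale}, holds if there is a function $a=a(\la)>0$ such that, for every $q>0$,
\[
I_q(\la+a)\le C_q\,a^q\,\sigma(\la-a)\quad\text{for all large }\la .
\]
\end{defn}

The doubling condition $\sigma(2\la)\le C\sigma(\la)$ implies (S) with $a=\la/2$. Condition (S) also holds if $\sigma\asymp\exp(\la^\beta)$ with $\beta>0$ (take $a=\la^{1-\beta}/2$), and if $\sigma\asymp\exp(ne^\la)$ (take $a=e^{-\la}$). It depends only on the order of magnitude of $\sigma$, and places no restriction on the oscillation of $V$.

\subsection{Main Results}

We start with two results in $\R^n$. A \emph{Euclidean problem} is a bounded open set $D\subset\R^n$ together with a potential $Q\in L^1(D)$ that is bounded below and has $Q_-\neq0$. We write $S_\gamma(Q)=\Tr(\Delta+Q)_-^\gamma$, with Dirichlet conditions on $D$. Thus $S_0(Q)$ is the number of negative eigenvalues.

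\begin{thm}\label{euclid}
Let $(D_j,Q_j)$ be any sequence of Euclidean problems. Let $\gamma\ge0$ and $p=\gamma+n/2>1$.
\begin{enumerate}[(1)]
\item If $\theta_p(Q_j)\to1$, then $S_\gamma(Q_j)\sim L_\gamma\int(Q_j)_-^p$.
\item Let $n\ge3$ and $\gamma=0$. Suppose that $S_0(cQ_j)\ge(1-o(1))L_0c^{p}\int(Q_j)_-^{p}$ for each sufficiently small fixed $c>0$. Then $\theta_{n/2}(Q_j)\to1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{LT}
Let $n\ge1$ and $p=n/2+3$. Every Euclidean problem satisfies
\[
\Tr(\Delta+Q)_-^3\le\frac{6+\theta_p(Q)^p}{7}\,L_3\int_DQ_-^p .
\]
\end{thm}

With $1$ in place of the fraction, this is the sharp inequality of Laptev and Weidl \cite{LW}. Combining these two theorems with a localization argument gives our main results.

\begin{thm}[Weyl's law for every $\hbar$]\label{main1}
Let $n\ge3$ and assume {\rm(G)}. The following are equivalent.
\begin{enumerate}[(1)]
\item $\theta_{n/2}(\la)\to1$ as $\la\to\infty$.
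\item For every fixed $\hbar>0$, $\hbar^n\N_\hbar(\la)\sim W(\la)$ as $\la\to\infty$.
\item For every sufficiently large fixed $\hbar$, $\liminf_{\la\to\infty}\hbar^n\N_\hbar(\la)/W(\la)\ge1$.
\end{enumerate}
When they hold, {\rm(2)} is uniform in $\hbar\in(0,\hbar_0]$ for every $\hbar_0$.
\end{thm}

\begin{thm}[Weyl's law for one operator]\label{main2}
Let $n\ge1$, assume {\rm(G)}, and put $p_0=n/2+3$.
\begin{enumerate}[(1)]
\item $\Tr(\Delta+V-\la)_-^3\sim L_3I_{p_0}(\la)$ if and only if $\theta_{p_0}(\la)\to1$. In particular, the Weyl law \eqref{weyl} implies $\theta_{p_0}(\la)\to1$.
\item If {\rm(S)} holds, then \eqref{weyl} holds if and only if $\theta_p(\la)\to1$ for one, equivalently for every, $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

In the setting of \cite{Roz,DY} the criterion can be made explicit. Define
\[
\osc_\la(f)=\frac{\la^{n/2}}{\la\,\sigma(\la)}\int_{\Omega_\la}\int_{B(x,\la^{-1/2})}|f(x)-f(y)|\,dy\,dx .
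\]

\begin{cor}\label{explicit}
Suppose that $M$ has bounded curvature and positive injectivity radius, and that $\sigma$ is doubling. Then
\[
\osc_\la(V)\to0\ \Longrightarrow\ \eqref{weyl}\ \Longrightarrow\ \osc_\la(\min\{V,K\la\})\to0\ \text{ for every }K\ge1 .
\]
In particular, if $V(y)\le KV(x)$ for almost all $x,y$ with $d(x,y)\le1$, then \eqref{weyl} holds if and only if $\osc_\la(V)\to0$.
\end{cor}

One would like to delete (S) from Theorem \ref{main2}(2). This is impossible, even on $\R^n$.

\begin{thm}\label{sharp}
For every $n\ge1$ there is a locally bounded $V\ge1$ on $\R^n$, tending to infinity, such that:
\begin{enumerate}[(1)]
\item the Weyl law \eqref{weyl} holds for $\Delta+V$;
\item $\liminf_{\la\to\infty}\N_\hbar(\la)/W(\la)=0$ for every sufficiently large $\hbar$;
\item $\theta_p(\la)\to1$ for every $p>\max\{1,n/2\}$.
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
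\item By Theorem \ref{sharp}, the Weyl law is not preserved under $V\mapsto cV$. Hence no condition invariant under this scaling can characterize \eqref{weyl} for all potentials. Our criterion is invariant, and so are those of \cite{Roz,DY,BDY}. This is why Theorem \ref{main1} involves every $\hbar$.
\item Applied to $cV$ with $c$ small, Theorem \ref{sharp} shows that the exponent $n/2$ in Theorem \ref{main1} cannot be raised. It also shows that for $n\le2$ no condition $\theta_p\to1$ is sufficient without (S).
\item The first implication of Corollary \ref{explicit} already contains the law \eqref{weyl} of \cite{DY}. The hypothesis of \cite{BDY} is a special case of ours when $n\ge3$, and in every dimension when (S) holds. See Appendix \ref{appA}.
\item Condition (G) cannot be omitted. See \S\ref{cyl}.
\end{itemize}
\end{rem}

\subsection{Main ideas and outline of the proof}

Suppose that $u$ almost attains $\theta_p=1$. We choose cubes adapted to $u$, by the covering method of Birman, Solomyak and Rozenbljum (see \cite{FLW}). The Sobolev--Poincar\'e inequality makes $u$, and hence $Q_-$, almost constant on most of them. Multiplying the Dirichlet eigenfunctions of these cubes by $u$ gives trial functions that avoid the set where $Q$ is large. This proves sufficiency.

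For necessity we use two inequalities that hold with the exact Weyl constant. The first comes from Lieb's proof of the Cwikel--Lieb--Rozenbljum bound \cite{Lieb}, and is an average over coupling constants. The second is the Laptev--Weidl inequality. The Weyl law makes them asymptotic equalities. By duality, the square root of a suitable density of eigenfunctions is then almost optimal in H\"older's inequality.

It remains to show that this function has a small gradient. In the first case we let the coupling constant tend to zero. In the second we use the trace identity of Harrell and Stubbe \cite{HS}, and keep the term that is discarded in Stubbe's monotonicity theorem \cite{Stubbe}. Gradient terms of the opposite sign occur in the Lieb--Thirring inequalities of \cite{Nam,SS}; see also \cite{Garrigue} for a gradient correction in dimension one.

The Euclidean theorems are proved in \S\ref{sec2}. In \S\ref{sec3} we cut $M$ into almost flat cells and place the cells side by side in $\R^n$. The Euclidean estimates do not depend on the domain, so the shape of the cells does not matter.

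\subsection{Outlook}

Two cases remain outside our results. The first is geometry that violates (G), such as an end that collapses below the local wavelength. We do not claim that (G) is necessary. The second is $n\le2$ without (S). There we obtain a necessary condition for \eqref{weyl} but no sufficient one, and \cite{BDY} may apply where our theorems do not.

\section{Weyl Asymptotics and Lieb--Thirring Inequalities in $\R^n$}\label{sec2}

\subsection{Variational preliminaries}

In this subsection $D$ is an open subset of any Riemannian $n$-manifold, and $Q\in L^1_{\rm loc}(D)$. Let $h_Q(u)=\int_D|\nabla u|^2+Qu^2$. Let $S_0(Q;D)$ be the supremum of the dimensions of the subspaces of $\Lip_c(D)$ on which $h_Q$ is negative definite. For $\gamma>0$ put
\[
S_\gamma(Q;D)=\gamma\int_0^\infty E^{\gamma-1}S_0(Q+E;D)\,dE .
\]
By min-max this agrees with the earlier definition. Also put $I_p(Q;D)=\int_DQ_-^p$ and
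\begin{equation}\label{J}
J_p(Q;D)=\sup_{u}\Big\{-p\,h_Q(u)-(p-1)\int_D|u|^{2p'}\Big\}=\sup_{u\neq0}\frac{h_Q(u)_-^p}{\|u^2\|_{p'}^p}=\theta_p(Q)^pI_p(Q;D).
\end{equation}
The second equality follows by optimizing over multiples of $u$. We may restrict to $u\ge0$. With $U=Q_-$ and $w=u^{2/(p-1)}$,
\begin{equation}\label{defect}
\cD_p:=I_p-J_p=\inf_{u\ge0}\int_Dp|\nabla u|^2+pQ_+u^2+Y(U,w),
\end{equation}
where $Y(U,w)=U^p+(p-1)w^p-pUw^{p-1}\ge0$. The substitution $u\mapsto c^{(p-1)/2}u$ gives
\begin{equation}\label{scaling}
\min\{1,c^{-1}\}\,\cD_p(Q)\le c^{-p}\cD_p(cQ)\le\max\{1,c^{-1}\}\,\cD_p(Q).
\end{equation}

\begin{lem}\label{test}
For $0\le u\in\Lip_c(D)$ let
\[
\cE_p(u)=\int_D|\nabla u|^2+Q_+u^2+\big|Q_--u^{2/(p-1)}\big|^p .
\]
Along any sequence of pairs $(D,Q)$, we have $\theta_p\to1$ if and only if $\inf_u\cE_p(u)=o(I_p)$.
\end{lem}

\begin{proof}
Both $Y(U,w)$ and $|U-w|^p$ are continuous, homogeneous of degree $p$, and vanish exactly when $U=w$. By compactness, for every $\eta>0$ each is at most $\eta U^p$ plus $C_\eta$ times the other. Now use \eqref{defect}.
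\end{proof}

The quantities $S_\gamma$ and $J_p$ obey the same rules.

\begin{lem}\label{rules}
Let $\gamma\ge0$ and $p=\gamma+n/2>1$. Let $F$ be $S_\gamma$ or $J_p$.
\begin{enumerate}[(1)]
\item $F(Q;D)$ is nondecreasing in $D$ and nonincreasing in $Q$, and $F(cQ;D)$ is nondecreasing in $c>0$.
\item $F((1-t)Q_1+tQ_2;D)\le F(Q_1;D)+F(Q_2;D)$ for $0<t<1$.
\item Let $\{\chi_i\}$ be a locally finite family of Lipschitz functions with $\sum\chi_i^2=1$ and $\supp\chi_i\subset D_i$, where $D_i$ is open. Put $G=\sum|\nabla\chi_i|^2$. Then $F(Q;D)\le\sum_iF(Q-G;D\cap D_i)$.
\item If $D\subset\R^n$, then $F(Q;D)\le C(n,p)\int_DQ_-^p$.
\item Let $\phi:D\to\tilde D\subset\R^n$ be a diffeomorphism satisfying \eqref{chart}. In these coordinates write the Riemannian measure as $m\,dx$. Put $\tilde Q=mQ$ and $\kappa=(1+\ep)^{n+1}$. Then
\[
F(\kappa^{-1}\tilde Q;\tilde D)\le F(Q;D)\le F(\kappa\tilde Q;\tilde D).
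\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definitions, since $c^{-1}h_{cQ+E}$ decreases in $c$ for $E\ge0$. For (2) and (3) use
\[
h_{(1-t)Q_1+tQ_2}=(1-t)h_{Q_1}+th_{Q_2},\qquad h_Q(u)=\sum_ih_{Q-G}(\chi_iu).
\]
The second identity is the IMS formula. For $S_\gamma$, recall that the negative index of a sum of quadratic forms is at most the sum of the indices. For $J_p$, use the first expression in \eqref{J} and $\sum|\chi_i|^{2p'}\le1$.

For $S_\gamma$, part (4) consists of the Cwikel--Lieb--Rozenbljum (CLR) and Lieb--Thirring inequalities \cite{FLW}. For $J_p$ it is H\"older's inequality.

For (5), we have $\kappa^{-1}\le m\le\kappa$, and for $E\ge0$
\[
\kappa^{-1}h^{\R^n}_{\kappa\tilde Q+E}\le h^g_{Q+E}\le\kappa\,h^{\R^n}_{\kappa^{-1}\tilde Q+E}.
\]
This gives the claim for $S_\gamma$. With the second expression in \eqref{J}, it gives the claim for $J_p$.
\end{proof}

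\subsection{Proof of Theorem \ref{euclid}(1)}

We drop the index $j$. Write $I=I_p(Q)$ and $U=Q_-$, and extend all functions by zero to $\R^n$. By Lemma \ref{test} there is $0\le u\in\Lip_c(D)$ such that
\[
w=u^{2/(p-1)},\qquad f=|\nabla u|^2+Q_+u^2+|U-w|^p
\]
satisfy $\int f=o(I)$. In particular $\int w^p\sim I$. Choose $\delta=\delta_j\to0$ with $\int f=o(\delta I)$. Fix a small $\eta>0$. All $o(1)$ terms below refer to $j\to\infty$ with $\eta$ fixed.

\medskip\noindent\emph{Step 1: cubes adapted to $u$.}
If $\gamma=0$, then $n\ge3$, and Sobolev's inequality gives $(\int w^p)^{1-2/n}\le C\int|\nabla u|^2=o(\int w^p)$. So $\int w^p\to\infty$ in this case. Hence, for any $\gamma\geq0$ and large $j$, continuity shows that each point of $\supp u$ is the center of a cube $\Pi$, of side $\ell$, with $\ell^{2\gamma}\int_\Pi w^p=\eta^{-4p}$. Equivalently,
\[
\frac1{|\Pi|}\int_\Pi w^p=b^p,\qquad b:=\eta^{-4}\ell^{-2}.
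\]
For each $j$, the sides can be chosen bounded above and away from zero. By Besicovitch's covering theorem, finitely many of these cubes cover $\supp u$ with multiplicity at most $C(n)$.

Call such a cube \emph{good} if $\int_\Pi f\le\delta\int_\Pi w^p$. The other cubes carry total mass $\sum\int_\Pi w^p\le C\delta^{-1}\int f=o(I)$.

On a good cube put $v=b^{-(p-1)/2}u$. Then $v^{2p'}$ has mean $1$, and $\ell^2|\nabla v|^2$ has mean at most $\delta\eta^{-4}$. The Sobolev--Poincar\'e inequality applies with exponent $2p'$, because $p\ge n/2$ and $p>1$. It shows that $v$ is close to a constant, and this constant must tend to $1$. Since $w/b=v^{2/(p-1)}$, we obtain, uniformly over good cubes,
\begin{equation}\label{good}
\frac1{|\Pi|}\int_\Pi|v-1|^{2p'}+b^{-1}|\nabla v|^2+b^{-1}Q_+v^2+|U/b-1|^p=o(1).
\end{equation}

\medskip\noindent\emph{Step 2: disjoint cubes.}
For each good $\Pi$, take the dyadic cubes contained in $\Pi$ whose side lies in $[\eta\ell,2\eta\ell)$. They cover $\Pi$ up to a set of measure at most $4n\eta|\Pi|$. Let $\mathcal P$ consist of the maximal cubes among all those obtained. The cubes of $\mathcal P$ are disjoint.

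Each $P\in\mathcal P$ inherits a constant $b_P$ and a function $v$ from a good cube that produced it. Estimate \eqref{good} remains true on $P$, and the side $\ell_P$ satisfies $\eta^{-2}\le b_P\ell_P^2\le4\eta^{-2}$.

Put $U_0=\sum_Pb_P1_P$. By \eqref{good}, $\int_P|U-b_P|^p=o(1)\int_PU^p$. The uncovered part of a good cube $\Pi$ contributes at most $(4n\eta+o(1))\int_\Pi w^p$ to $\int U^p$. The remaining cubes and the complement of $\supp u$ contribute $o(I)$. Therefore
\begin{equation}\label{step}
\int|U-U_0|^p\le(C\eta+o(1))I .
\end{equation}
We also use the explicit spectrum of a cube. If $b\ell_P^2\ge\eta^{-2}/2$, then with either Dirichlet or Neumann conditions on $P$,
\begin{equation}\label{cube}
\Tr(\Delta_P-b)_-^\gamma=(1+O(\eta))L_\gamma b^p|P| .
\end{equation}

\medskip\noindent\emph{Step 3: the upper bound.}
Let $t=\eta^{1/(2p)}$. By Lemma \ref{rules}, Neumann bracketing, \eqref{step} and \eqref{cube},
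\begin{align*}
S_\gamma(Q;D)&\le S_\gamma\Big(\frac{-U_0}{1-t};\R^n\Big)+S_\gamma\Big(\frac{U_0-U}{t};\R^n\Big)\\
&\le\frac{1+C\eta}{(1-t)^p}\,L_\gamma\int U_0^p+(C\eta^{1/2}+o(1))I .
\end{align*}

\medskip\noindent\emph{Step 4: the lower bound.}
Fix $P\in\mathcal P$ and write $b=b_P$. Let $\varphi$ lie in the span of the Dirichlet eigenfunctions of $P$ with eigenvalue at most $b$. Since $b\ell_P^2\le4\eta^{-2}$,
\[
\|\varphi\|_\infty^2+b^{-1}\|\nabla\varphi\|_\infty^2\le C_\eta|P|^{-1}\int_P\varphi^2 .
\]
The function $v\varphi$, extended by zero, lies in $\Lip_c(D)$. By \eqref{good} and H\"older's inequality,
\[
h_{Q+E}(v\varphi)=\int_P\big(|\nabla\varphi|^2+(E-b)\varphi^2\big)+o(1)\,b\int_P\varphi^2 ,
\]
uniformly in $P$, $\varphi$ and $0\le E\le b$. The cubes are disjoint. Thus, for large $j$ and all $E\ge0$,
\[
S_0(Q+E;D)\ge\sum_PS_0\big(E-(1-\eta)b_P;P\big).
\]
By \eqref{cube}, $S_\gamma(Q;D)\ge(1-C\eta)L_\gamma\int U_0^p$.

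Now let $j\to\infty$ and then $\eta\to0$ in Steps 3 and 4, using \eqref{step}. \qed

\subsection{Proof of Theorem \ref{euclid}(2)}

Here $n\ge3$ and $p=n/2$. We need the inequality on which Lieb's proof of the CLR bound rests; see \cite{Lieb} and the proof of \cite[Theorem XIII.12]{RS}. Let $f\ge0$ be convex with $f(0)=0$, and let $\Phi(x)=\int_0^\infty f(xy)e^{-y}y^{-1}dy$. Then, for $0\le w\in C_c(\R^n)$,
\[
\Tr\Phi\big(w^{1/2}\Delta^{-1}w^{1/2}\big)\le(4\pi)^{-p}\int_0^\infty f(s)s^{-p-1}ds\int w^p .
\]
Take $f(s)=(s-1)_+$. Then $\Phi$ is convex, $\Phi'(x)=e^{-1/x}$, and $\Phi(x)=\int_{1/x}^\infty e^{-c}c^{-2}dc$. By the Birman--Schwinger principle, the inequality becomes
\begin{equation}\label{lieb}
\int_0^\infty S_0(-cw;\R^n)\,\frac{e^{-c}}{c^2}\,dc\le A\int w^p,\qquad A=\frac{(4\pi)^{-p}}{p(p-1)}=L_0\int_0^\infty c^p\,\frac{e^{-c}}{c^2}\,dc .
\end{equation}
The last equality says that $A$ is exactly the constant predicted by Weyl's formula.

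Fix a small $\alpha>0$, drop the index $j$, and write $I=I_p(Q)$. The hypothesis and Fatou's lemma give
\[
\int_0^\infty S_0(c\alpha Q)\,\frac{e^{-c}}{c^2}\,dc\ge(1-\tau(\alpha)-o(1))A\alpha^pI,
\]
where $\tau(\alpha)\to0$ as $\alpha\to0$. By monotone convergence, the same bound holds when $S_0$ is computed within a suitable finite dimensional subspace of $\Lip_c(D)$. In this subspace choose a basis with
\[
\int\langle\nabla\psi_k,\nabla\psi_l\rangle=\delta_{kl},\qquad-\alpha\int Q\psi_k\psi_l=x_k\delta_{kl},
\]
and discard the vectors with $x_k\le0$. The restricted count at coupling $c\alpha$ is $\#\{k:x_k>1/c\}$. Hence
\begin{equation}\label{lower}
\sum_k\Phi(x_k)\ge(1-\tau(\alpha)-o(1))A\alpha^pI .
\end{equation}
Define $0\le u\in\Lip_c(D)$ and $w$ by
\[
\nu:=\sum_k\Phi'(x_k)\psi_k^2=pA\alpha^{p-1}u^2,\qquad w=\alpha u^{2/(p-1)} .
\]

Let $y_k=\int w\psi_k^2$. These are the diagonal entries of the matrix $(\int w\psi_k\psi_l)$. By convexity, $\sum\Phi(y_k)$ is at most the trace of $\Phi$ of this matrix. That trace is at most the left side of \eqref{lieb}. Using convexity once more,
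\[
A\int w^p\ge\sum_k\Phi(y_k)\ge\sum_k\big[\Phi(x_k)+\Phi'(x_k)(y_k-x_k)\big]=\sum_k\Phi(x_k)+\int\nu\,(w+\alpha Q).
\]
Substituting $\nu$ and $w$, and using \eqref{lower}, we find
\begin{equation}\label{dual1}
-p\int Qu^2-(p-1)\int u^{2p'}\ge(1-\tau(\alpha)-o(1))I .
\end{equation}

Next, Cauchy--Schwarz gives $|\nabla\sqrt\nu|^2\le\sum\Phi'(x_k)|\nabla\psi_k|^2$, as in \cite{HO}. By the CLR bound,
\[
\int|\nabla\sqrt\nu|^2\le\sum_ke^{-1/x_k}\le\int_0^\infty S_0(c\alpha Q)e^{-c}dc\le C\alpha^pI .
\]
Thus $\int|\nabla u|^2\le C\alpha I$. With \eqref{dual1} and \eqref{J}, this yields $\liminf\theta_p^p\ge1-\tau(\alpha)-C\alpha$. Let $\alpha\to0$. \qed

\subsection{Proof of Theorem \ref{LT}}

Here $p=n/2+3$. For $\alpha>0$, let $e_a$ be the eigenvalues of $\alpha\Delta+Q$ on $D$, with a real orthonormal eigenbasis $\varphi_a$. Put
\[
t_a=(e_a)_-,\qquad R(\alpha)=\sum_at_a^3,\qquad\mathcal G(\alpha)=\alpha^{n/2}R(\alpha),\qquad\nu=\sum_at_a^2\varphi_a^2 .
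\]
Only finitely many $t_a$ are nonzero. We use the Laptev--Weidl inequality \cite{LW} in the form
\begin{equation}\label{LW}
\alpha^{n/2}\Tr_{L^2(\R^n)}(\alpha\Delta-w)_-^3\le L_3\int w^p,\qquad0\le w\in L^p(\R^n).
\end{equation}
In particular $\mathcal G\le L_3I_p$. We also use the variational formula
\begin{equation}\label{var}
\Tr H_-^3=\sup\sum_k\big(-3s_k^2\langle H\psi_k,\psi_k\rangle-2s_k^3\big).
\end{equation}
The supremum is over finite orthonormal families $\psi_k$ in the form domain and numbers $s_k\ge0$. The formula shows that $R$ is convex, and that $R'(\alpha)=-3\sum t_a^2\|\nabla\varphi_a\|^2$ wherever $R$ is differentiable.

\medskip\noindent\emph{Step 1: the trace identity of \cite{HS}.}
Fix a coordinate $x_l$ and write $\partial=\partial/\partial x_l$. Let
\[
P_{ab}=\int\varphi_a\partial\varphi_b=-P_{ba},\qquad X_{ab}=\int x_l\varphi_a\varphi_b .
\]
Test the equation for $\varphi_a$ against $x_l\varphi_b$, and vice versa. This gives $(e_b-e_a)X_{ab}=2\alpha P_{ab}$. In particular $P_{ab}=0$ if $e_a=e_b$, and we omit such terms. By Parseval's identity,
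\[
1=-2\int x_l\varphi_a\partial\varphi_a=4\alpha\sum_b\frac{P_{ab}^2}{e_b-e_a},\qquad\|\partial\varphi_a\|^2=\sum_bP_{ab}^2 .
\]
Hence, for real $z$,
\[
\sum_{e_a<z}\big[(z-e_a)^2-4\alpha(z-e_a)\|\partial\varphi_a\|^2\big]=-4\alpha\sum_{e_a<z\le e_b}P_{ab}^2\frac{(z-e_a)(e_b-z)}{e_b-e_a}.
\]
The terms with both $e_a,e_b<z$ have cancelled by antisymmetry.

Integrate over $z<0$. For $e_a<e_b$, the variable $s=z-e_a$ runs over an interval of length $d=t_a-t_b\le e_b-e_a$, and
\[
\int_0^ds\Big(1-\frac s{e_b-e_a}\Big)ds\ge\frac{d^2}6 .
\]
It follows that
\begin{equation}\label{HS}
\sum_a\big(t_a^3-6\alpha t_a^2\|\partial\varphi_a\|^2\big)\le-\alpha\sum_{a,b}(t_a-t_b)^2P_{ab}^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the right side controls a gradient.}
Let $k(x,y)=\sum t_a\varphi_a(x)\varphi_a(y)$, so that $\nu(x)=\int k(x,y)^2dy$. Since $\int k\,\partial_yk\,dy=0$, we have $\partial\nu=2\int k\,(\partial_x+\partial_y)k\,dy$. Therefore
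\[
|\partial\sqrt\nu|^2\le\int|(\partial_x+\partial_y)k|^2dy .
\]
The coefficient of $\varphi_a(x)\varphi_b(y)$ in $(\partial_x+\partial_y)k$ is $(t_b-t_a)P_{ab}$. So the double sum in \eqref{HS} is at least $\int|\partial\sqrt\nu|^2$. Summing over the coordinates gives $nR+2\alpha R'\le-\alpha\int|\nabla\sqrt\nu|^2$.

Define $u\ge0$ by $3\alpha^{n/2}\nu=pL_3u^2$. Then, for almost every $\alpha$,
\begin{equation}\label{mono}
\mathcal G'(\alpha)\le-\frac{pL_3}6\int|\nabla u|^2\le0 .
\end{equation}

\medskip\noindent\emph{Step 3: duality.}
The function $u$ lies in the form domain. This domain embeds in $L^{2p'}$, so $u$ is admissible in \eqref{J} by approximation. Take $w=u^{2/(p-1)}$. Apply \eqref{var} to $H=\alpha\Delta-w$, with the family $\varphi_a$ and $s_a=t_a$. By \eqref{LW},
\[
L_3\int w^p\ge\alpha^{n/2}\Big(R(\alpha)+3\int\nu\,(Q+w)\Big)=\mathcal G(\alpha)+pL_3\int u^2(Q+w).
\]
That is, $\mathcal G(\alpha)\le L_3\big(-p\int Qu^2-(p-1)\int u^{2p'}\big)$. With \eqref{mono} and \eqref{J}, we obtain
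\[
L_3J_p\ge\mathcal G(\alpha)+6\mathcal G'(\alpha)\quad\text{for almost every }\alpha .
\]
The function $\mathcal G$ is locally Lipschitz, nonincreasing, and at most $L_3I_p$. Integrating over $0<\alpha<1$ gives
\[
L_3J_p\ge\mathcal G(1)+6\big(\mathcal G(1)-L_3I_p\big).
\]
Since $J_p=\theta_p^pI_p$, this is the assertion. \qed

\section{Weyl Law on Complete Manifolds}\label{sec3}

\subsection{Reduction to Euclidean problems}

We first record an elementary fact. Let $f_1,f_2$ be nondecreasing functions that vanish near $-\infty$, are eventually positive, and satisfy $f_1\sim f_2$ at $+\infty$. Then, for $\gamma>0$,
\begin{equation}\label{abel}
\int_{-\infty}^\la(\la-s)^{\gamma-1}f_1(s)\,ds\sim\int_{-\infty}^\la(\la-s)^{\gamma-1}f_2(s)\,ds .
\end{equation}
Indeed, both sides are at least $c\la^\gamma$, while any fixed initial interval contributes $O(\la^{\gamma-1})$. In particular, (G) remains true when the exponent $n/2$ is replaced by any larger one.

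\begin{prop}\label{reduce}
Assume {\rm(G)}. Let $\gamma\ge0$ and $p=\gamma+n/2>1$. For large $\la$ there are Euclidean problems $(D_\la,Q_\la)$ and numbers $\ep=\ep(\la)\to0$ with the following properties. First, $I_p(Q_\la)\sim I_p(\la)$. Second, for $F=S_\gamma$ or $J_p$ and all $c\ge\ep$,
\begin{equation}\label{sandwich}
F((1-\ep)cQ_\la;D_\la)\le F(c(V-\la);M)\le F((1+\ep)cQ_\la;D_\la)+\ep c^pI_p(\la).
\end{equation}
Consequently $\theta_p(\la)-\theta_p(Q_\la)\to0$.
\end{prop}

\begin{proof}
Fix a small $\delta>0$. Constants $C$ depend only on $n$ and $p$. Write $Q=V-\la$, $U=Q_-$ and $I=I_p(\la)$, and let $\rho=\min\{r_\delta,T\}/100$. By (G) and dominated convergence, for all $\la\ge\la_\delta$ we can choose a finite $T$ so large that
\begin{equation}\label{useG}
\int_M\big[(\delta^{-6}\rho^{-2}-Q)_+^p-U^p\big]\le\delta I .
\end{equation}
The integrand is nonnegative, so the same bound holds over any subset of $M$.

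\medskip\noindent\emph{Step 1: a covering.}
Choose a maximal family of disjoint balls $B(x_i,\rho_i/3)$, where $\rho_i=\rho(x_i)$. Since $\rho$ is $\frac1{100}$-Lipschitz, the balls $B(x_i,\rho_i)$ cover $M$. For the same reason, $\rho$ is comparable to $\rho_i$ on $B_i=B(x_i,3\rho_i)$. Comparing volumes in a chart \eqref{chart} on $B(y,50\rho(y))$ shows that each point $y$ lies in at most $C$ of the $B_i$. The family is locally finite.

Normalize the functions $(2-d(\cdot,x_i)/\rho_i)_+$ so that their squares sum to $1$. The resulting $\chi_i$ satisfy $\sum|\nabla\chi_i|^2\le C\rho^{-2}$. Parts (3), (5) and (4) of Lemma \ref{rules} now give, for every open $A\subset M$ and every potential $Q'$,
\begin{equation}\label{LTM}
F(Q';A)\le C\int_A(C\rho^{-2}-Q')_+^p .
\end{equation}

\medskip\noindent\emph{Step 2: cutting along spheres.}
Choose $k$ so that the balls $B(x_i,\rho_i)$, $i\le k$, carry all but $\delta I$ of $\int U^p$. By averaging over the radius, choose $s_i\in[\rho_i,2\rho_i]$ such that
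\[
\psi_i=\frac{|d(\cdot,x_i)-s_i|}{\delta\rho_i}\quad\text{satisfies}\quad\int_{\{\psi_i<1\}}U^p\le2\delta\int_{B_i}U^p .
\]
Let $D$ be the union of the balls $B(x_i,s_i)$, $i\le k$, with all $k$ spheres $\{\psi_i=0\}$ removed. Assign each point of $D$ to the first of these balls that contains it. This splits $D$ into disjoint open cells, each relatively compact in a chart \eqref{chart} with $\ep=\delta$.

Put $\psi=\min\{1,\psi_1,\dots,\psi_k\}$ on $D$, and $\psi=0$ elsewhere. Then $\psi$ is Lipschitz and $|\nabla\psi|\le C\delta^{-1}\rho^{-1}$. The open set $A=\{\psi<1\}$ contains $M\setminus D$, and $\int_AU^p\le C\delta I$.

Let $\zeta$ be a fixed Lipschitz function equal to $0$ on $[0,\frac13]$ and to $\frac\pi2$ on $[\frac23,1]$. The functions $\sin\zeta(\psi)$ and $\cos\zeta(\psi)$ are supported in $D$ and $A$, respectively. By Lemma \ref{rules}(3),
\[
F(cQ;M)\le F(cQ-G;D)+F(cQ-G;A),\qquad0\le G\le C\delta^{-2}\rho^{-2}.
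\]

\medskip\noindent\emph{Step 3: removing the errors.}
Let $c\ge\delta$. By \eqref{LTM} and \eqref{useG},
\[
F(cQ-G;A)\le Cc^p\int_A(\delta^{-6}\rho^{-2}-Q)_+^p\le C\delta c^pI .
\]
For the other term, write
\[
cQ-G=(1-\delta)\big[(1+\delta)cQ\big]+\delta\big[\delta cQ-G/\delta\big].
\]
Again by \eqref{LTM} and \eqref{useG},
\[
F(\delta cQ-G/\delta;D)\le C(\delta c)^p\int_M(\delta^{-6}\rho^{-2}-Q)_+^p\le C\delta c^pI .
\]
Lemma \ref{rules}(1),(2) therefore gives
\[
F(cQ;D)\le F(cQ;M)\le F((1+\delta)cQ;D)+C\delta c^pI .
\]

Map the cells into $\R^n$ by their charts, and translate the images so that they are disjoint. Let $D_\la$ be their union, and let $Q_\la=\tilde Q$ as in Lemma \ref{rules}(5). Then \eqref{sandwich} holds with $\ep=C\delta$, and $|I_p(Q_\la)-I|\le C\delta I$. Finally, let $\delta=\delta(\la)$ tend to zero slowly enough that $\la\ge\la_{\delta(\la)}$.

By \eqref{scaling}, $J_p((1\pm\ep)Q_\la)=J_p(Q_\la)+o(I)$. So \eqref{sandwich}, with $F=J_p$ and $c=1$, proves the last assertion.
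\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Apply Proposition \ref{reduce} with $\gamma=0$. Note that $\N_\hbar(\la)=S_0(c(V-\la);M)$ for $c=\hbar^{-2}$.

Assume (1), and take any sequences $\la_j\to\infty$ and $c_j\ge\hbar_0^{-2}$. We have $\theta_{n/2}(Q_{\la_j})\to1$. By \eqref{scaling}, also $\theta_{n/2}((1\pm\ep)c_jQ_{\la_j})\to1$. Theorem \ref{euclid}(1) and \eqref{sandwich} give
\[
S_0(c_j(V-\la_j);M)\sim c_j^{n/2}W(\la_j).
\]
This proves (2), with the stated uniformity. Clearly (2) implies (3).

Assume (3), and let $0<c'<c$ be small. For large $\la$, \eqref{sandwich} gives
\[
S_0(cQ_\la)\ge S_0(c'(V-\la);M)-o(W(\la))\ge\big((c')^{n/2}-o(1)\big)W(\la).
\]
Letting $c'\uparrow c$ verifies the hypothesis of Theorem \ref{euclid}(2) along any sequence $\la_j\to\infty$. Hence $\theta_{n/2}(Q_\la)\to1$, and (1) follows. \qed

\subsection{Proof of Theorem \ref{main2}}

Put $S(\la)=\Tr(\Delta+V-\la)_-^3$ and $S^{\rm cl}(\la)=L_3I_{p_0}(\la)$. Then
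\begin{equation}\label{riesz}
S(\la)=3\int(\la-s)_+^2\,\N(s)\,ds,\qquad S^{\rm cl}(\la)=3\int(\la-s)_+^2\,W(s)\,ds .
\end{equation}

\begin{proof}[Proof of part (1)]
Apply Proposition \ref{reduce} with $\gamma=3$. If $\theta_{p_0}(\la)\to1$, then $S\sim S^{\rm cl}$ by \eqref{scaling}, Theorem \ref{euclid}(1) and \eqref{sandwich}. In the other direction, \eqref{sandwich}, Theorem \ref{LT} and \eqref{scaling} give
\[
\frac{S(\la)}{S^{\rm cl}(\la)}\le\frac{6+\theta_{p_0}(\la)^{p_0}}7+o(1).
\]
So $S\sim S^{\rm cl}$ forces $\theta_{p_0}(\la)\to1$. Finally, \eqref{weyl} implies $S\sim S^{\rm cl}$, by \eqref{riesz} and \eqref{abel}.
\end{proof}

Part (2) follows from part (1) and the next two lemmas. Observe that $I_q(\la)\ge a^q\sigma(\la-a)$ and $a\sigma(\la)\le I_1(\la+a)$. Hence (S) gives
\begin{equation}\label{compare}
I_q(\la)\asymp I_q(\la+a)\asymp a^q\sigma(\la)\quad\text{for every }q>0 .
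\end{equation}

\begin{lem}
Under {\rm(S)}, $S\sim S^{\rm cl}$ implies $\N\sim W$.
\end{lem}

\begin{proof}
For $0<\delta\le\frac12$ and real $x$,
\[
(x+\delta a)_+^{n/2}-(x-\delta a)_+^{n/2}\le C\delta^{1/2}(x+a)_+^{n/2}.
\]
Take $x=\la-V$ and integrate. By \eqref{compare},
\begin{equation}\label{slow}
W(\la+\delta a)-W(\la-\delta a)\le C\delta^{1/2}W(\la).
\end{equation}
Let $t=\delta a/3$. By \eqref{riesz}, the third forward difference of $S$ at $\mu$ with step $t$ equals
\[
6\int_{[0,t]^3}\N(\mu+s_1+s_2+s_3)\,ds .
\]
It therefore lies between $6t^3\N(\mu)$ and $6t^3\N(\mu+\delta a)$. The same holds for $S^{\rm cl}$ and $W$. Moreover,
\[
\sup_{\mu\le\la+a}|S(\mu)-S^{\rm cl}(\mu)|=o(I_{p_0}(\la+a))=o(a^3W(\la)).
\]
Taking $\mu=\la$ and $\mu=\la-\delta a$, we get, for fixed $\delta$,
\[
W(\la-\delta a)-o(W(\la))\le\N(\la)\le W(\la+\delta a)+o(W(\la)).
\]
Now use \eqref{slow} and let $\delta\to0$.
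\end{proof}

\begin{lem}\label{indep}
Under {\rm(S)}, the condition $\theta_p(\la)\to1$ does not depend on $p\in(1,\infty)$.
\end{lem}

\begin{proof}
Let $U=(\la-V)_+$ and $\sigma=\sigma(\la)$. Suppose that $\cE_p(u)=o(a^p\sigma)$, and put $w=u^{2/(p-1)}$. Given $q>1$ and $K>1$, let $\kappa=(q-1)/2$ and
\[
\zeta(t)=\big(\min\{t,K\}^\kappa-K^{-\kappa}\big)_+^{1/\kappa},\qquad v=\big(a\,\zeta(w/a)\big)^\kappa .
\]
Then $v$ is a Lipschitz function of $u$ that vanishes at $0$, with Lipschitz constant $C_Ka^{(q-p)/2}$. Hence
\[
\int|\nabla v|^2+(V-\la)_+v^2\le C_K^2a^{q-p}\cE_p(u)=o(a^q\sigma).
\]
The function $\zeta$ is bounded, uniformly continuous, and zero near $0$. So for every $\eta>0$,
\[
|\zeta(w/a)-\zeta(U/a)|^q\le\eta1_{\Omega_\la}+C_{\eta,K}|w/a-U/a|^p .
\]
Thus the integral of the left side is $o(\sigma)$.

Finally, $0\le\zeta(t)\le t$, and $\zeta(t)\to t$ locally uniformly as $K\to\infty$. Hence $|t-\zeta(t)|^q\le\ep_K(1+t^{q+1})$ with $\ep_K\to0$. By \eqref{compare}, $\int|U-a\zeta(U/a)|^q\le C\ep_Ka^q\sigma$.

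Altogether $\cE_q(v)\le(C\ep_K+o(1))a^q\sigma$. Let $K\to\infty$ and apply Lemma \ref{test}.
\end{proof}

\appendix

\section{Comparison with Earlier Criteria}\label{appA}

Suppose that the injectivity radius at $x$ is at least $b$, and that the curvature is bounded by $\kappa$ on $B(x,b)$. Normal coordinates and Rauch's theorem give
\begin{equation}\label{rauch}
r_\ep(x)^{-2}\le C(n,\ep)(b^{-2}+\kappa).
\end{equation}
So under bounded geometry $r_\ep^{-2}$ is bounded, and (G) follows from $W(\la+1)\sim W(\la)$. Under doubling, this last property follows from \eqref{slow} with $a=\la/2$ and $\delta=2/\la$.

\subsection{Bounded geometry and doubling}

\begin{proof}[Proof of Corollary \ref{explicit}]
Conditions (G) and (S) hold, and $I_3(\la)\asymp\la^3\sigma(\la)$. By Theorem \ref{main2} and Lemma \ref{test}, the law \eqref{weyl} is equivalent to $\inf\cE_3=o(\la^3\sigma(\la))$. Put $r=\la^{-1/2}$ and $U=(\la-V)_+$.

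Suppose that $\osc_\la(V)\to0$. With $k(x,y)=(1-d(x,y)/r)_+$, define
\[
u(y)=\frac{\int k(x,y)U(x)\,dx}{\int k(x,y)\,dx},\qquad m(y)=r^{-n}\int_{B(y,r)}|U(x)-U(y)|\,dx .
\]
Then $|u-U|+r|\nabla u|\le Cm$ and $m\le C\la$. The difference $|U(x)-U(y)|$ is at most $|V(x)-V(y)|$, and it vanishes unless $x$ or $y$ lies in $\Omega_\la$. So $\int m=o(\la\sigma(\la))$. In addition,
\[
(V(y)-\la)_+u(y)^2\le C\la^2r^{-n}\int_{B(y,r)\cap\Omega_\la}|V(y)-V(x)|\,dx .
\]
These bounds give $\cE_3(u)=o(\la^3\sigma(\la))$. Since $M$ is complete and $u\in L^1\cap L^\infty$, we may cut $u$ off to have compact support. This proves \eqref{weyl}.

Conversely, assume \eqref{weyl}, and apply the criterion at the level $K\la$. Let $U'=K\la-\min\{V,K\la\}$. We obtain $u$ with
\[
\int|\nabla u|^2+|u-U'|^3=o(\la^3\sigma(\la)).
\]
H\"older's inequality gives $\osc_\la(u-U')\to0$. The Poincar\'e inequality gives
\[
r^{-n}\iint_{d(x,y)<r}|u(x)-u(y)|^2\le Cr^2\int|\nabla u|^2=o(\la^2\sigma(\la)).
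\]
So $\osc_\la(u)\to0$ by Cauchy--Schwarz, and hence $\osc_\la(U')\to0$.

Under the comparability assumption, $\osc_\la(V)=\osc_\la(\min\{V,K\la\})$ for $\la\geq1$. This gives the last statement.
\end{proof}

The $\beta$-oscillation condition of \cite{DY} requires, for all $r\le\la^{-1/2}$ and indeed for somewhat larger $r$, that
\[
\int_{\Omega_\la}\int_{\partial B(x,r)}|V(x)-V(y)|\le o(1)\,r^{n+2\beta-1}\la^{1+\beta}\sigma(\la).
\]
Integrating over $r\le\la^{-1/2}$ gives $\osc_\la(V)\to0$. So the theorem of \cite{DY} on \eqref{weyl} is contained in Corollary \ref{explicit}.

The converse implication yields exact thresholds. For example, let $\alpha,\beta>0$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. On $\R^n$,
\[
V=\langle x\rangle^\alpha\big(2+\sin\langle x\rangle^\beta\big)\quad\text{obeys \eqref{weyl} if and only if}\quad\beta<1+\alpha/2 .
\]
Indeed, if $\beta<1+\alpha/2$, then $|\nabla V|=o(\la^{3/2})$ near $\Omega_\la$, so $\osc_\la(V)\to0$. Otherwise, consider the shell $R/2<|x|<R$ with $R=(\la/4)^{1/\alpha}$, which fills a fixed proportion of $\Omega_\la$. There the phase $\langle x\rangle^\beta$ has gradient at least $c\la^{1/2}$. So $\osc_\la(V)$ stays away from zero.

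\subsection{The criterion of Braverman, Dai and Yan}

In \cite{BDY}, $V$ is continuous and tends to infinity, and the energy scale is
\[
a_*(\la)=\sup\{s\ge0:\sigma(\la+s)\le2\sigma(\la-s)\}.
\]
Their hypothesis is that $c_\delta=(b_\delta^{-2}+K_\delta)/a_*$ tends to $0$ as $\la\to\infty$, for each small $\delta$. The quantities $b_\delta(\la)$ and $K_\delta(\la)$ refer to a set of points $x$ that contains $\{V=\la\}$. At these points the injectivity radius is at least $b_\delta$. On $B(x,b_\delta)$, the oscillation of $V$ is at most $\delta^2a_*$ and the curvature is at most $K_\delta$. Taking $\la=V(x)$ in \eqref{rauch}, we see that their hypothesis implies
\begin{equation}\label{pointwise}
r_\ep(x)^{-2}=o\big(a_*(V(x))\big)\quad\text{as }x\to\infty,\text{ for every }\ep .
\end{equation}

\begin{prop}
For continuous $V\to\infty$, \eqref{pointwise} implies {\rm(G)}.
\end{prop}

\begin{proof}
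From its definition, $a_*$ is $1$-Lipschitz and $a_*(\la)\le\la$ for large $\la$. In particular $V-Kr_\ep^{-2}$ is bounded below. Fix $\eta\in(0,\frac14)$ and write $a_*=a_*(\la)$. Outside a compact set independent of $\la$, we have $Kr_\ep^{-2}\le\eta(a_*+|V-\la|)$. There,
\[
(\la+Kr_\ep^{-2}-V)_+\le(1+\eta)(\la-V)_++\eta a_*1_{\{V<\la+a_*/2\}} .
\]
Moreover,
\[
a_*^{n/2}\sigma(\la+a_*/2)\le2a_*^{n/2}\sigma(\la-a_*/2)\le CI_{n/2}(\la).
\]
On the compact set $r_\ep^{-2}$ is bounded, so it changes the integral by $o(\la^{n/2})=o(I_{n/2}(\la))$. Let $\eta\to0$.
\end{proof}

The hypothesis of \cite{BDY} is unchanged when $g$ is multiplied by a constant. Their theorem therefore gives the Weyl law for every $\hbar$. By the necessity statements above, their hypothesis implies $\theta_{n/2}\to1$ when $n\ge3$. Under (S), it implies $\theta_p\to1$ in every dimension.

The inclusion is strict. On $\R^n$ with $n\ge3$, let $x_k=(10k,0,\dots,0)$ and
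\[
V=V_0+V_1,\qquad V_0=1+\log(1+|x|).
\]
Here $V_1\ge0$ is any continuous function supported in $\bigcup_{k\geq1} B(x_k,2^{-k})$ with $V_1(x_k)\to\infty$. Then $\sigma\asymp e^{n\la}$, so (S) holds and doubling fails. Also $a_*\asymp1$ and $\liminf b_\delta=0$. Thus neither \cite{DY} nor \cite{BDY} applies.

Let $\chi$ vanish on the balls $B(x_k,2^{-k})$ and equal $1$ outside their doubles, with $|\nabla\chi|\le2^k$ on the $k$th annulus. Then $u=\chi\,(\la-V_0)_+$ satisfies
\[
\cE_3(u)=O(\la^3+e^{(n-2)\la})=o(I_3(\la)).
\]
So the Weyl law holds, by Theorem \ref{main2}.

\section{On Sharpness of the Hypotheses}

\subsection{Proof of Theorem \ref{sharp}}

We find one well whose eigenvalue count happens to equal its Weyl term. We then use many rescaled copies of it.

\medskip\noindent\emph{Step 1: the well.}
For $E\in(2k+n,2k+n+2)$, the operator $\Delta+|x|^2$ on $\R^n$ has $m=\prod_{i=1}^n(k+i)/n!$ eigenvalues below $E$. Its Weyl term is $(E/2)^n/n!$. For large $k$, the Weyl term is less than $m$ at the left endpoint, as one sees from the coefficients of $k^{n-1}$. (This excess of eigenvalues is well known; compare \cite{HR}.) At the right endpoint it exceeds $m$, by the inequality of arithmetic and geometric means. Fix such a $k$, and choose $E$ in the interval so that the Weyl term equals $m$.

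Let $q=|x|^2-E$, on a large cube $P$ of integer side centered at $0$. As $P$ grows, the Dirichlet and Neumann eigenvalues of $\Delta+q$ converge to those on $\R^n$. So we may assume that both problems have exactly $m$ negative eigenvalues and no zero eigenvalue. We may also assume that $\{q<0\}\subset P$ and $\int_Pq>0$. By the Poincar\'e inequality, there is then $c_0>0$ such that the Neumann operator $\Delta+cq$ is nonnegative for $0<c\le c_0$.

For either boundary condition, let $d(\tau)$ be the number of eigenvalues of $\Delta+q$ below $\tau$, minus $W_P(\tau)=L_0\int_P(\tau-q)_+^{n/2}$. Then $d(\tau)=0$ for $\tau\le-E$, $d(\tau)=O(|\tau|^{1/2})$ near $0$, and $d(\tau)=o(\tau^{n/2})$ as $\tau\to\infty$. Hence, for every $\eta>0$,
\begin{equation}\label{disc}
|d(\tau)|\le C_\eta|\tau|^{1/2}1_{\{|\tau|\le C_\eta\}}+\eta W_P(\tau).
\end{equation}

\medskip\noindent\emph{Step 2: the potential.}
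Put $\Lambda_k=2^kE$ for $k\ge1$. The integers $T_k$ will be chosen in Step 4. For $1\le i\le T_k$, take a translate $x_{k,i}+2^iP$ that is a union of unit lattice cubes. Choose all these translates disjoint, leaving infinitely many lattice cubes uncovered. On $x_{k,i}+2^iP$ set
\[
V(x)=\Lambda_k+4^{-i}q\big(2^{-i}(x-x_{k,i})\big).
\]
Enumerate the uncovered lattice cubes, and set $V=\Lambda_k$ on the $k$th one. The $k$th \emph{group} consists of this cube and the $T_k$ wells. On it $V\ge\Lambda_k-E/4$. Thus $V\ge1$, $V$ is locally bounded, and $V\to\infty$. Only $O(\log\la)$ groups meet $\Omega_\la$.

\medskip\noindent\emph{Step 3: proof of {\rm(1)} and {\rm(3)}.}
By scaling, the well $(k,i)$ has discrepancy $d(4^i(\la-\Lambda_k))$ at the level $\la$. When \eqref{disc} is summed over $i$, its first term gives a geometric series. This series is bounded independently of $\la$ and $T_k$. The discrepancy of a unit cube is also at most $C_\eta$ plus $\eta$ times its Weyl term. Groups that do not meet $\Omega_\la$ contribute nothing. Dirichlet--Neumann bracketing now gives
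\[
|\N(\la)-W(\la)|\le C_\eta\log\la+\eta W(\la).
\]
Since $W(\la)\ge c\la^{n/2}$, this proves (1).

Let $p>\max\{1,n/2\}$. Test functions $\tau^{(p-1)/2}\chi$, with $\chi$ a cutoff in $P$, show that $\cD_p(q-\tau;P)=o(\tau^p)$ as $\tau\to\infty$. So for all $\tau$,
\[
\cD_p(q-\tau;P)\le C_\eta+\eta I_p(q-\tau;P).
\]
The same holds for the unit cubes. For the well $(k,i)$, scaling multiplies both $\cD_p$ and $I_p$ by $2^{-i(2p-n)}$, which is summable in $i$. Adding the test functions of the different cubes, we get
\[
\cD_p(V-\la;\R^n)\le C_\eta\log\la+\eta I_p(\la).
\]
This proves (3).

\medskip\noindent\emph{Step 4: proof of {\rm(2)}.}
Let $\hbar^{-2}\le c_0$. With Neumann conditions, the $k$th and later groups have no eigenvalue of $\hbar^2\Delta+V$ below $\Lambda_k$. Hence $\N_\hbar(\Lambda_k)\le B_k$, where $B_k$ is the Neumann count of the earlier groups for $\hbar^{-2}=c_0$. The number $B_k$ depends only on $T_1,\dots,T_{k-1}$. On the other hand, $W(\Lambda_k)\ge mT_k$. Choosing $T_k=k(B_k+1)$ inductively gives $\N_\hbar(\Lambda_k)/W(\Lambda_k)\le1/k$. \qed

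\subsection{The geometric condition}\label{cyl}

The following is a variant of the example on $\R\times S^1$ in \cite{BDY}. Let $n\ge2$, $M=\R\times(\R/2\pi\Z)^{n-1}$ and $V=1+\log(1+|t|)$, where $t$ is the coordinate on $\R$. Then $\sigma\asymp e^\la$, so (S) holds. The function $u=(\la-V)_+$ has $\cE_3(u)=O(1)$. By Lemmas \ref{test} and \ref{indep}, which do not use (G), $\theta_p\to1$ for every $p$.

Let $\N^1$ and $W^1$ be the counting function and Weyl term of the same potential on $\R$. Theorem \ref{main2} applies there and gives $\N^1(\la)\sim W^1(\la)\sim ce^\la$. Separating variables, and using dominated convergence and Poisson summation,
\[
\frac{\N(\la)}{W(\la)}=\frac{\sum_{k\in\Z^{n-1}}\N^1(\la-|k|^2)}{\int_{\R^{n-1}}W^1(\la-|\xi|^2)\,d\xi}\ \longrightarrow\ \frac{\sum_ke^{-|k|^2}}{\pi^{(n-1)/2}}=\sum_{k\in\Z^{n-1}}e^{-\pi^2|k|^2}>1 .
\]
So (G) cannot be dropped from Theorem \ref{main1} or Theorem \ref{main2}, even on flat manifolds of bounded geometry.

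\end{document}
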